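\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\emb}{emb}

\title{A short proof of the threshold gap for non-spanning graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p_c(H)$ be the threshold for the appearance of a graph $H$ in $G_{n,p}$, and let $q_f(H)$ be its fractional expectation threshold. Dubroff showed that these can be far apart even when $H$ is tiny compared with $n$: for an absolute constant $c>0$ and all $2\le m\le n$, some $m$-vertex graph $H$ has $p_c(H)>c\,q_f(H)\log^{1/2}m$. We give a short proof with an explicit $H$. The bound on $q_f(H)$, which takes up most of the original argument, comes from a single vertex-by-vertex count.
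\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a graph with at least one edge and at most $n$ vertices. Its \emph{threshold} $p_c(H)$ is the value of $p$ at which the binomial random graph $G_{n,p}$ contains a copy of $H$ with probability $1/2$. Write $X_R$ for the number of copies of a graph $R$ in $G_{n,p}$, and $N(H,R)$ for the number in $H$. If $H$ appears then $X_R\ge N(H,R)$ for every $R\sub H$. So, by Markov's inequality, $p_c(H)$ is at least the \emph{fractional expectation threshold}
\[
q_f(H)=\max\{p:\ \E_p[X_R]\le N(H,R)/2\text{ for some }R\sub H\}.
\]
(This is the definition used in \cite{Dubroff}; see also \cite{DKP,MNSZ}.) The fractional Kahn--Kalai theorem of Frankston, Kahn, Narayanan and Park \cite{FKNP} supplies an upper bound, so that
\begin{equation}\label{KK}
q_f(H)\le p_c(H)\le Kq_f(H)\log v_H
\end{equation}
for an absolute constant $K$.

The familiar graphs for which the logarithm is needed, such as perfect matchings and Hamilton cycles, are spanning. Kahn, Kam\v{c}ev and Dubroff independently asked whether $p_c(H)/q_f(H)$ can be unbounded when $v_H\le n/2$ (see \cite{Dubroff}), and Dubroff proved that it can.

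\begin{thm}[Dubroff \cite{Dubroff}]\label{MT}
For some absolute constant $c>0$ and all $2\le m\le n$, there exists an $m$-vertex graph $H$ satisfying
\[
p_c(H)>c\,q_f(H)\log^{1/2}m.
\]
\end{thm}

\noindent (For $m=1$ there are no edges and the threshold is not defined.)

This note gives a simpler proof. The graph in \cite{Dubroff} consists of a random $4$-regular core together with a private common neighbor for each pair of core vertices. Finding all of these common neighbors is a coupon collector problem, and a union bound with the van den Berg--Kesten inequality shows that $p_c(H)$ is large. We keep this idea and this half of the argument. The harder half of \cite{Dubroff} is the bound $q_f(H)=O(n^{-1/2})$. Its proof uses the local sparsity of random regular graphs, estimates for automorphism groups, counts of paths, and a case analysis according to the degrees and component sizes of $R$.

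What is new here is the choice of graph and the resulting proof of that bound. We start from $K_5$ and attach \emph{every} further vertex, including those of the core, to its own pair of earlier vertices. A vertex is then determined by its two earlier neighbors, and one short count handles all subgraphs $R$ at once. The van den Berg--Kesten inequality is the only nontrivial result we quote in the proof.

\subsubsection*{Usage}
Logarithms are natural, $[s]=\{1,\dots,s\}$, and $(n)_v=n(n-1)\cdots(n-v+1)$. A graph $R$ has $v_R$ vertices, $e_R$ edges and $\aut(R)$ automorphisms. Copies are unlabeled and need not be induced, and $H\sub G_{n,p}$ means that $G_{n,p}$ has a copy of $H$. An \emph{embedding} of $R$ in $H$ is an edge-preserving injection $V(R)\to V(H)$. The number of embeddings is $\emb(R,H)=\aut(R)N(H,R)$.

\section{Construction}

List the pairs of positive integers in colexicographic order,
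\[
P_1,P_2,P_3,\ldots\ =\ \{1,2\},\ \{1,3\},\ \{2,3\},\ \{1,4\},\ \{2,4\},\ \{3,4\},\ \{1,5\},\ \ldots,
\]
so that for each $s$ the first $\binom s2$ terms are the pairs in $[s]$. For $7\le m\le n$, define $H$ on the vertex set $[m]$ by
\begin{center}
\emph{placing a complete graph on $[5]$ and joining each $k\in\{6,\dots,m\}$ to the two elements of $P_k$.}
\end{center}

Put $t=\lfloor 2\sqrt m\rfloor$, so that $5\le t\le m$ and $m<(t+1)^2/4\le\binom t2$. For $6\le k\le m$ we have $k\le\binom{k-1}2$ and $k\le \binom t2$, whence $P_k\sub[k-1]\cap[t]$. This gives the two properties of $H$ that we need.
\begin{enumerate}[label=(\alph*)]
\item\label{parents} For $6\le k\le m$, the neighbors of $k$ that are smaller than $k$ form the pair $P_k$. These pairs are distinct and lie in $[t]$.
\item\label{core} The subgraph $F$ induced by $[t]$ has $10+2(t-5)=2t$ edges.
\end{enumerate}

\begin{lem}\label{lem:q}
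For all $7\le m\le n$, we have $q_f(H)\le 72^2/\sqrt n$.
\end{lem}

\begin{lem}\label{lem:p}
There is an absolute constant $m_0\ge7$ such that $p_c(H)>\sqrt{(\log m)/(8n)}$ whenever $m_0\le m\le n$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{MT}]
Take $c=\min\{(72^2\sqrt8)^{-1},\,\log^{-1/2}m_0\}$. For $m\ge m_0$, combine the two lemmas. For $2\le m<m_0$ we have $c\log^{1/2}m<1$, so any $m$-vertex graph with an edge will do, since it satisfies $p_c\ge q_f>0$.
\end{proof}

We prove Lemma~\ref{lem:p} next and Lemma~\ref{lem:q} in Section~\ref{sec:exp}.

\subsection*{Bounding the threshold from below}

Here we follow \cite{Dubroff}. Increasing events $\cA_1,\dots,\cA_r$ \emph{occur disjointly} if $G_{n,p}$ has pairwise edge-disjoint subgraphs $G_1\in\cA_1,\dots,G_r\in\cA_r$. The van den Berg--Kesten inequality \cite{BK} states that
\begin{equation}\label{BK}
\pr(\cA_1,\dots,\cA_r\text{ occur disjointly})\le\prod_{i=1}^r\pr(\cA_i).
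\end{equation}
(The usual statement has $r=2$. Disjoint occurrence is itself an increasing event, so the general case follows by induction.)

\begin{proof}[Proof of Lemma~\ref{lem:p}]
Let $p=\sqrt{(\log m)/(8n)}$. Since $p^2\le1/2$, two given vertices have a common neighbor in $G_{n,p}$ with probability
\[
1-(1-p^2)^{n-2}\le1-\exp(-2np^2)=1-m^{-1/4}.
\]
Fix an injection $\psi:[t]\to[n]$. If $\psi$ extends to an embedding of $H$ in $G_{n,p}$, then the following $1+(m-t)$ increasing events occur disjointly: that $\psi$ is an embedding of $F$, and, for each $t<k\le m$, that the two vertices of $\psi(P_k)$ have a common neighbor. The first event has probability $p^{2t}$ by \ref{core}. Applying \eqref{BK} and summing over $\psi$, we get
\begin{equation}\label{union}
\pr(H\sub G_{n,p})\le n^tp^{2t}\bigl(1-m^{-1/4}\bigr)^{m-t}
\le\exp\Bigl[2\sqrt m\,\log\log m-(m-2\sqrt m)\,m^{-1/4}\Bigr],
\end{equation}
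where we used $np^2\le\log m$ and $t\le2\sqrt m$. The right side does not depend on $n$ and tends to $0$ as $m\to\infty$. So it is less than $1/2$ once $m$ is at least some absolute constant $m_0$, and then $p_c(H)>p$.
\end{proof}

\begin{remark}
We start from $K_5$ because it has twice as many edges as vertices. This makes the powers of $n$ in \eqref{union} cancel exactly, which is what allows $m$ to be arbitrarily small relative to $n$.
\end{remark}

\section{The fractional expectation threshold}\label{sec:exp}

Lemma~\ref{lem:q} rests on the following count. In its proof we sort embeddings by the acyclic orientation they induce, a standard device for counting subgraphs of graphs with bounded degeneracy (see e.g.\ \cite{PS}).

\begin{claim}\label{cl:count}
If $R\sub H$ has $v$ vertices and $e$ edges, then $\emb(R,H)\le24^v\,n^{v-e/2}$.
\end{claim}

\begin{proof}
The \emph{type} of an embedding $\varphi$ of $R$ in $H$ records
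\begin{itemize}
\item the set $A=\varphi^{-1}([5])$ and the values of $\varphi$ on $A$, and
\item the orientation of $R$ in which each edge points to the end with the larger image.
\end{itemize}
There are at most $6^v2^e$ types. Fix one that occurs, and let $d(w)$ be the in-degree of $w$ in its orientation.

The orientation is acyclic. We can therefore specify an embedding of this type by choosing the images of the vertices $w\notin A$ in a fixed order, in which the in-neighbors of $w$ are all placed before $w$. The image of $w$ is some $k\ge6$, and by \ref{parents} the images of its in-neighbors are $d(w)$ already known elements of $P_k$. So $d(w)\le2$, and $k$ is determined by the other $2-d(w)$ elements of $P_k$. These lie in $[t]$, so the number of choices for $k$ is at most
\[
t^{2-d(w)}\le(2\sqrt n)^{2-d(w)}.
\]

Since $|A|\le5$, at most $\binom{|A|}2\le2|A|$ edges of $R$ lie inside $A$. Every other edge points to a vertex outside $A$, so
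\[
\sum_{w\notin A}\bigl(2-d(w)\bigr)\le2(v-|A|)-(e-2|A|)=2v-e.
\]
Thus each type contains at most $(2\sqrt n)^{2v-e}$ embeddings, and
\[
\emb(R,H)\le6^v2^e(2\sqrt n)^{2v-e}=24^v\,n^{v-e/2}.\qedhere
\]
\end{proof}

Passing from such a count to a bound on $q_f$ is routine (compare \cite{Dubroff,FKNP,Tran}).

\begin{proof}[Proof of Lemma~\ref{lem:q}]
Let $p=q_f(H)$. Multiplying the inequality in the definition of $q_f$ by $\aut(R)$, we see that some $R\sub H$, with $v$ vertices and $e$ edges say, satisfies
\begin{equation}\label{witness}
(n)_v\,p^e\le\emb(R,H)/2.
\end{equation}
Deleting an isolated vertex of $R$ divides the left side by $n-v+1$ and the right side by $m-v+1\le n-v+1$, so it preserves \eqref{witness}. The graph with no vertices does not satisfy \eqref{witness}. We may thus assume that $R$ is nonempty and has no isolated vertices, so that $0<v\le2e$.

The geometric mean of the $v$ largest elements of $[n]$ is at least $(n!)^{1/n}\ge n/3$, so $(n)_v\ge(n/3)^v$. Now \eqref{witness} and Claim~\ref{cl:count} give $(n/3)^vp^e\le24^vn^{v-e/2}$, and hence
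\[
(p\sqrt n)^e\le72^v\le72^{2e}.
\]
Therefore $p\le72^2/\sqrt n$.
\end{proof}

\end{document}
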